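\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[The 1D Zakharov system below $H^{-1/2}$]{Local ill-posedness and well-posedness of the 1D Zakharov system below $H^{-1/2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Holmer (2007) showed that the data-to-solution map of the one-dimensional Zakharov system in $H^k\times H^s\times H^{s-1}$ is not $C^2$ when $s<-\frac12$. We study its continuity in that range. We prove norm inflation for $s<-1$, $k\neq0$, and for $s<\frac k5-1$, $\frac5{12}<k\le\frac54$. The second threshold is sharp: for $s\le-\frac12$ the system is locally well-posed whenever $-\frac12-s<k<\min(5s+5,s+2)$, although the map is not uniformly continuous if $s<-\frac12$. Together with results of Sanwal and Grube, this decides local well-posedness for all $(k,s)$ apart from one triangle and the boundary of the well-posedness region.
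\end{abstract}

\maketitle

\section{Introduction}

We consider the Cauchy problem
$$
\text{1D ZS}\quad\left\{
\begin{aligned}
&i\partial_tu+\partial_x^2u=nu\\
&\partial_t^2n-\partial_x^2n=\partial_x^2|u|^2\\
&(u,n,\partial_tn)|_{t=0}=(u_0,n_0,n_1)
\end{aligned}\right.
\qquad
\begin{aligned}
&u(x,t)\in\mathbb{C}\\ &n(x,t)\in\R\\ &x,t\in\R
\end{aligned}
$$
with data in $\cH^{k,s}=H^k\times H^s\times H^{s-1}$. We call data \emph{smooth} if $u_0,n_0\in H^\infty$ and $n_1\in\partial_xH^\infty$. Such data are dense and have unique global smooth solutions \cite{SS79,OT92}.

We say that 1D ZS is \emph{locally well-posed} in $\cH^{k,s}$ if for each $R$ there is $T>0$ such that the map from smooth data to $(u,n,\partial_tn)$ extends to a continuous map from the $R$-ball of $\cH^{k,s}$ to $C([0,T];\cH^{k,s})$. Rough solutions are thus unique as limits of smooth ones. \emph{Norm inflation} means that for each $\delta>0$ there are smooth data of norm less than $\delta$ whose solution has norm greater than $1/\delta$ at some time $t\in(0,\delta)$.

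Ginibre-Tsutsumi-Velo \cite{GTV97} proved local well-posedness in a strip with corner $(k,s)=(0,-\frac12)$. Holmer \cite{H07} obtained three negative results outside that strip. Norm inflation occurs for $0<k<1$, $s>2k-\frac12$ and for $k\le0$, $s>-\frac12$. Uniform continuity fails for $k=0$, $s<-\frac32$ (for $k<0$ see Biagioni-Linares \cite{BL03}). Finally, the map is not $C^2$ for $s<-\frac12$. The best ranges now known are the following.

\begin{theorem}[Sanwal \cite{S22}; Grube \cite{G22}, Theorem 1.1]\label{T:known}
\textnormal{1D ZS} is locally well-posed if $s>-\frac12$ and $k-2<s<\min(2k-\frac12,k+1)$. Norm inflation occurs in each of the cases
\begin{gather*}
s>\max(2k,k)-\tfrac12;\qquad s>k+1;\qquad k>0,\ s<k-2;\\
k\ne0,\ s<-\tfrac32;\qquad k<-\tfrac12,\ k+s<-2.
\end{gather*}
\end{theorem}

Besides boundary lines, this leaves open the half-line $k=0$, $s<-\frac12$, and the pentagon with vertices $(0,-\frac12)$, $(\frac32,-\frac12)$, $(\frac12,-\frac32)$, $(-\frac12,-\frac32)$, $(-\frac34,-\frac54)$. We know of no well-posedness result in $\cH^{k,s}$ with $s<-\frac12$. These regions are the subject of the present paper. We begin with ill-posedness.

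\begin{theorem}\label{T:inflation}
Norm inflation occurs, in the Schr\"odinger variable, if
\begin{enumerate}
\item[(a)] $\frac5{12}<k\le\frac54$ and $s<\frac k5-1$, or
\item[(b)] $k\neq0$ and $s<-1$.
\end{enumerate}
Moreover, let $s<-1$ and $k\in\R$. Then the map from smooth data to $u$ is discontinuous at every $(u_0,0,0)$ with $0\ne u_0\in C_c^\infty$, as a map from $\cH^{k,s}$ to $C([0,T];H^{r})$, for all $T>0$ and $r\in\R$.
\end{theorem}

The slope in (a) comes from two effects. Put $\sigma=s+1$. A wave of frequency $2\lambda$ and unit $H^s$ norm can act as a mirror, confining a Schr\"odinger wave of frequency $\lambda$ to an interval of length $\lambda^{2\sigma}$, where its amplitude is $\lambda^{-\sigma}$. In addition, two counter-propagating waves of frequency about $\lambda^2/2$ act together as a potential of size $\lambda^{-4\sigma}$ that oscillates in time with frequency $\lambda^2$. This potential pumps low frequencies into the confined wave at the rate $\lambda^{-5\sigma}$. Part (a) is proved in \S\ref{S:five} and the rest in \S\ref{S:minusone}.

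Our second theorem shows that the threshold in (a) cannot be improved.

\begin{theorem}\label{T:lwp}
Let $s\le-\frac12$ and $0<k<\min(5s+5,s+2)$.
\begin{enumerate}
\item[(a)] For each $R$ there are $T,C>0$ such that smooth data of norm at most $R$ satisfy
$\sup_{[0,T]}\|(u,n,\partial_tn)\|_{\cH^{k,s}}\le C\|(u_0,n_0,n_1)\|_{\cH^{k,s}}$. In particular, there is no norm inflation.
\item[(b)] If also $k+s>-\frac12$, then \textnormal{1D ZS} is locally well-posed in $\cH^{k,s}$.
\end{enumerate}
\end{theorem}

Thus well-posedness holds, for suitable $k$, for every $s>-\frac{11}{12}$. By Holmer's theorem it cannot come from the usual contraction argument. We keep the potential in the linear part of the equation, and show in \S\ref{S:linear} that $\sigma$ derivatives of local smoothing survive, up to an arbitrarily small loss. The theorem follows in \S\ref{S:local}. Comparing the inequalities in Theorems \ref{T:known}--\ref{T:lwp} gives the following picture.

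\begin{corollary}
Let
$$\Omega=\big\{(k,s):\ \max(-\tfrac12-k,\ \tfrac k5-1,\ k-2)<s<\min(2k-\tfrac12,\ k+1)\big\},$$
and let $\Delta$ be the closed triangle with vertices $(-\frac12,-1)$, $(\frac12,-1)$, $(0,-\frac12)$. Then \textnormal{1D ZS} is locally well-posed at every point of $\Omega$, and at no point outside $\overline\Omega\cup\Delta$.
\end{corollary}

This is not a complete classification. We do not treat $\partial\Omega$ in general. Nor do we decide continuity in $\Delta$, except in the corner covered by Theorem \ref{T:inflation}(a). Our last theorem applies throughout the interior of $\Delta$, and moves the threshold for failure of uniform continuity from $-\frac32$ to $-\frac12$. It is proved in \S\ref{S:uniform}.

\begin{theorem}\label{T:uniform}
Let $s<\min(k,0)-\frac12$ and $T>0$. There are two bounded sequences of smooth data in $\cH^{k,s}$ whose difference tends to $0$, but whose solutions satisfy $\inf_j\|u_j-\tilde u_j\|_{C([0,T];H^k)}>0$.
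\end{theorem}

Several ingredients come from earlier work. The $L_x^\infty L_t^2$ smoothing norm is that of Kenig-Ponce-Vega \cite{KPV93}. The use of temporal frequency to handle a gap between the two regularities is due to Candy-Herr-Nakanishi \cite{CHN23}, and is also used in \cite{S22}. The mirror is a potential of von Neumann-Wigner type \cite{NW29}. In \S\ref{S:minusone} we combine a Riccati substitution, in the spirit of Molinet's work on KdV \cite{M11}, with the small dispersion idea of Christ-Colliander-Tao \cite{CCT03}. In \S\ref{S:uniform} we use the resonance exhibited in \cite[\S6]{H07} and the estimates of Colliander-Holmer-Tzirakis \cite{CHT08}.

\section{The Schr\"odinger equation with a rough wave potential}\label{S:linear}

In this section $0<\sigma<\frac12$ and $\sigma<\kappa<\min(5\sigma,1+\sigma)$. Put
$$L=i\partial_t+\partial_x^2,\qquad\square=\partial_t^2-\partial_x^2,\qquad\Lambda=(1+|D_t|+D_x^2)^{1/2}.$$
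The unadorned $\|\cdot\|$ and $\la\cdot,\cdot\ra$ refer to $L^2(\R^2)$. The numbers $\lambda,\mu,K,M,N\ge1$ are dyadic, and $\ell_\lambda=\log2\lambda$.

Fix an even $\varphi\in C_c^\infty(-2,2)$, equal to $1$ on $[-1,1]$ and nonincreasing on $[0,\infty)$. Let $P_{\le\lambda}=\varphi(D_x/\lambda)$ and $Q_{\le\lambda}=\varphi(D_t/\lambda^2)$. Let $P_\lambda$ and $Q_\lambda=q_\lambda(D_t)$ be the consecutive differences, with $P_1=P_{\le1}$ and $Q_1=Q_{\le1}$. Define
$$
\|f\|_B=\max_\pm\|f(x\pm t,t)\|_{L_x^\infty L_t^2},\qquad
\|m\|_A=\inf_{m=m_++m_-}\sum_\pm\|m_\pm(x\pm t,t)\|_{L_x^2L_t^\infty}.
$$
Both norms are translation invariant, so the $P$'s and $Q$'s are bounded on them. Also
$$\|mf\|\le\|m\|_A\|f\|_B,\qquad\|m\|_{L_t^\infty L_x^2}\le\|m\|_A,\qquad\|f\|_B\le\|f\|_{L_t^2L_x^\infty}.$$
We measure potentials by $\|m\|_{A^{-a}}=\sum_KK^{-a}\|P_Km\|_A$ and
$$
[m]=\|m\|_{A^{\sigma-1}}+\|\partial_tm\|_{A^{\sigma-2}},\qquad
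[m]_\kappa=[m]+\sup_\lambda\lambda^{\kappa-\sigma-3}\|P_{\le\lambda}\square m\|.
$$
For $\lambda\ge8$ write $m_{<\lambda}=Q_{\le\lambda/8}m$, which has temporal frequencies $|\tau|\le\lambda^2/32$, and $m_{>\lambda}=m-m_{<\lambda}$.

\begin{lemma}
For fixed $C$ and $\lambda\ge8$,
\begin{equation}\label{E:tail}
\begin{gathered}
\|m_{>\lambda}\|_{A^{-1-\sigma}}\lesssim\lambda^{-4\sigma}[m],\\
\|P_{\le C\lambda}m_{>\lambda}\|_A\lesssim\min(\lambda^{-\sigma}[m],\ \lambda^{\sigma-\kappa}[m]_\kappa).
\end{gathered}
\end{equation}
If $a\ge0$, $\lambda\ge1$, and $f$ has spatial frequencies $\lesssim\lambda$, then
\begin{equation}\label{E:prod}
\begin{gathered}
\|(\lambda+|D_x|)^{-a}(mf)\|\lesssim\|m\|_{A^{-a}}\|f\|_B,\\
|\la mF,f\ra|\lesssim\|m\|_{A^{-a}}\|(\lambda+|D_x|)^aF\|\,\|f\|_B.
\end{gathered}
\end{equation}
If $a>\frac12$, then at each time
\begin{equation}\label{E:alg}
\|mF\|_{H_x^{-a}}\lesssim\|m\|_{A^{-a}}\|F\|_{H_x^a}.
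\end{equation}
\end{lemma}

\begin{proof}
Translation invariance gives
$$\|P_Km_{>\lambda}\|_A\lesssim\min(\|P_Km\|_A,\ \lambda^{-2}\|P_K\partial_tm\|_A).$$
Since $\min(1,K/\lambda^2)\le(K/\lambda^2)^{2\sigma}$, the two bounds in \eqref{E:tail} involving $[m]$ follow. For the third we may take $\lambda$ large. For $\mu\ge\lambda/4$, Bernstein's inequality in time, applied in a moving frame, gives
$$\|Q_\mu P_{\le C\lambda}m\|_A\lesssim\mu\|Q_\mu P_{\le C\lambda}m\|\lesssim\mu^{-3}\|P_{\le C\lambda}\square m\|,$$
and we sum in $\mu$.

For \eqref{E:prod}, note that $(\lambda+|\xi|)^{-a}\lesssim K^{-a}$ on the Fourier support of $P_Km\cdot f$. The second inequality is dual to the first. Finally, \eqref{E:alg} is dual to the algebra property of $H^a$.
\end{proof}

Let $\Pi_\lambda$ be the sharp projection onto $\lambda/8\le|\xi|\le8\lambda$ (onto $|\xi|\le8$ if $\lambda=1$). We split a function $U(x,t)$ as $U=\sum_\lambda g_\lambda+h$, where
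$$g_\lambda=\Pi_\lambda Q_\lambda U,\qquad h_\lambda=Q_\lambda U-g_\lambda,\qquad h=\sum_\lambda h_\lambda.$$
On the Fourier supports of $h$ and $h_\lambda$ we have $|\tau+\xi^2|\sim1+|\tau|+\xi^2$, so $L$ is elliptic there. The solution space has norm
$$
\|U\|_{\cX^a}=\|U\|_{L_t^\infty H_x^a\cap L_t^2H_x^a}+\sup_\lambda\lambda^{\sigma+a}\ell_\lambda^{-1}\|g_\lambda\|_B+\|\Lambda^{1+\sigma}h\|.
$$
We call $f$ \emph{$\lambda$-admissible} if $\hat f$ is supported in $|\xi|\le8\lambda$, $\lambda^2/4\le|\tau|\le2\lambda^2$. For $\lambda=1$ we drop the lower bound on $|\tau|$.

\begin{lemma}[Smoothing]\label{L:smooth}
Suppose $|\la LU,f\ra|\le c_1\|f\|_B+c_2\|f\|$ for all $\lambda$-admissible $f=\Pi_\lambda f$. Then
$$\|g_\lambda\|_B\lesssim\lambda^{-1/2}(\|g_\lambda\|+c_2)+\lambda^{-1}\ell_\lambda c_1.$$
\end{lemma}

\begin{proof}
Each line $\tau\pm\xi=\text{const}$ meets the set where $\Pi_\lambda=1$ and $|\tau+\xi^2|\le2M$ in a set of measure $O(M/\lambda)$. By Plancherel and Cauchy-Schwarz, functions with Fourier support in that set satisfy $\|F\|_B\lesssim(M/\lambda)^{1/2}\|F\|$.

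Split $g_\lambda$ sharply into $O(\ell_\lambda)$ pieces $g^M$ on which $\la\tau+\xi^2\ra\sim M$. The piece $M=1$ contributes $\lambda^{-1/2}\|g_\lambda\|$. For the others,
$$M^2\|g^M\|^2\lesssim\la LU,Q_\lambda Lg^M\ra\lesssim M\|g^M\|\big(c_1(M/\lambda)^{1/2}+c_2\big).$$
Hence $\|g^M\|_B\lesssim c_1/\lambda+c_2(M\lambda)^{-1/2}$.
\end{proof}

Put $\Theta(U)=\|U\|+\|h\|_{L_t^2H_x^{1-\sigma}}$ and $\Sigma(U)=\sum_\mu\|g_\mu\|_B$. Both are $\lesssim\|U\|_{\cX^0}$. A tilde denotes a sum over $\mu\in\{\lambda/2,\lambda,2\lambda\}$:
$$\tilde U=\sum Q_\mu U,\qquad\tilde e_\lambda=\sum\|g_\mu\|,\qquad\tilde y_\lambda=\sum\|\Lambda^{1-\sigma}h_\mu\|.$$
Note that $\tilde y_\lambda\lesssim\lambda^{-2\sigma}\|U\|_{\cX^0}$.

\begin{lemma}[Product estimates]\label{L:prod}
For $a>\frac12$ and $\lambda\ge1$,
\begin{equation}\label{E:Pa}
\|(\lambda+\Lambda)^{-a}(mU)\|\lesssim\|m\|_{A^{-a}}\big(\Sigma(U)+\|h\|_{L_t^2H_x^a}\big)+\lambda^{-a}[m]\Sigma(U).
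\end{equation}
In particular,
\begin{equation}\label{E:Pa2}
\|\Lambda^{\sigma-1}(mU)\|\lesssim[m](\Sigma(U)+\Theta(U)).
\end{equation}
If $f$ is $\lambda$-admissible and $\|f\|_B\le1$, then
\begin{equation}\label{E:Pb}
|\la mU,f\ra|\lesssim\lambda^{1-\sigma}[m]\Theta(U),
\end{equation}
and, for $\lambda\ge8$,
\begin{align}
|\la m_{>\lambda}U,f\ra|&\lesssim\lambda^{\sigma-\kappa}[m]_\kappa\|U\|_{\cX^0},\label{E:Pc}\\
|\la mU,f\ra|&\lesssim\|P_{\le32\lambda}m\|_A\,\tilde e_\lambda+[m]\tilde y_\lambda+\lambda^{\sigma-\kappa}[m]_\kappa\|U\|_{\cX^0}.\label{E:Pd}
\end{align}
\end{lemma}

\begin{proof}
In \eqref{E:Pa}, treat $mh$ by \eqref{E:alg}. For $mg_\mu$, use \eqref{E:prod} in the Fourier region $\Lambda\ge\mu/100$. In the complementary region only $P_{\le16\mu}m_{>\mu}$ contributes, and \eqref{E:tail} bounds its $A$ norm by $[m]$.

For \eqref{E:Pb} and \eqref{E:Pc}, let $C=2^{10}$ and write
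\begin{equation}\label{E:split}
U=P_{\le C\lambda}U+P_{>C\lambda}h+\sum_{\mu\ge128\lambda}P_{>C\lambda}g_\mu.
\end{equation}
The first term sees only spatial frequencies $\lesssim\lambda$ of the potential. It contributes $\lambda^{1-\sigma}[m]\|U\|$ to \eqref{E:Pb} and, by \eqref{E:tail}, $\lambda^{\sigma-\kappa}[m]_\kappa\|U\|$ to \eqref{E:Pc}. To the second term apply \eqref{E:prod}, with $a=1-\sigma$ and $a=1+\sigma$ respectively. In the latter case \eqref{E:tail} supplies the factor $\lambda^{-4\sigma}\le\lambda^{\sigma-\kappa}$. The $\mu$th term of the sum sees only $P_{\le16\mu}m_{>\mu}$. By \eqref{E:tail} it contributes $\mu^{-\sigma}[m]\|U\|$ and $\mu^{\sigma-\kappa}[m]_\kappa\|U\|$ respectively, and both are summable.

Finally, $\la m_{<\lambda}U,f\ra=\la m_{<\lambda}\tilde U,f\ra$. Thus \eqref{E:Pd} follows from \eqref{E:prod} and \eqref{E:Pc}.
\end{proof}

\begin{lemma}\label{L:base}
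Let $U\in H_t^1H_x^\infty$ have compact support in time, and let $LU=nU+mV+F$. Then, with a constant depending only on an upper bound for $[n]$,
$$\|U\|_{\cX^0}\lesssim\|U\|_{L_t^\infty L_x^2}+\|U\|+[m]\|V\|_{\cX^0}+\|F\|.$$
\end{lemma}

\begin{proof}
Let $E$ be the right side. Lemma \ref{L:smooth} and \eqref{E:Pb} give $\|g_\lambda\|_B\lesssim\ell_\lambda\lambda^{-\sigma}(\Theta(U)+E)$. Ellipticity and \eqref{E:Pa2} then give
$$\|\Lambda^{1+\sigma}h\|\lesssim\|\Lambda^{\sigma-1}LU\|\lesssim\Theta(U)+E.$$
The left side is finite. By interpolation, $\Theta(U)\le\epsilon\|\Lambda^{1+\sigma}h\|+C_\epsilon\|U\|$ for every $\epsilon>0$, so it can be absorbed.
\end{proof}

Fix $\psi\in C_c^\infty(\R)$ with $\psi(t)=1$ for $|t|\le2$.

\begin{proposition}\label{P:linear}
Let $n$ be real, Lipschitz in $t$ with values in every $H^j$, and zero for $|t|\ge1$. Let $Lu=nu$, $u(0)=u_0\in H^\infty$, and $U=\psi u$. For $0\le k<\kappa$,
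\begin{gather}
\|u\|_{L_t^\infty H_x^k}+\|U\|_{\cX^k}\lesssim\|u_0\|_{H^k},\label{E:lin}\\
\|\Lambda^{1-\sigma}h_\lambda\|\lesssim(\lambda^{-k}+\lambda^{\sigma-\kappa})\|u_0\|_{H^k}.\label{E:y}
\end{gather}
The constants depend on $n$ only through an upper bound for $[n]_\kappa$.
\end{proposition}

\begin{proof}
Let $0\le a\le k$, and suppose that
\begin{equation}\label{E:ind}
\|u\|_{L_t^\infty H_x^a}\lesssim\|u_0\|_{H^a}.
\end{equation}
This holds for $a=0$ by conservation of mass. We prove \eqref{E:lin} and \eqref{E:y} with exponent $a$, and then raise the exponent in \eqref{E:ind} by a fixed amount. Below, $\delta>0$ is small and depends only on $\sigma,\kappa,k$.

Normalize $\|u_0\|_{H^a}=1$. We have $LU=nU+i\psi'u$, so $\|U\|_{\cX^0}\lesssim1$ by Lemma \ref{L:base}. This handles bounded $\lambda$, and we may assume that $\lambda$ is large.

\medskip\noindent\textbf{Step 1}. We prove the space-time bounds. By \eqref{E:ind}, $\tilde e_\lambda\lesssim\lambda^{-a}$. Also $\tilde y_\lambda\lesssim\lambda^{-2\sigma}$. Since $a<\kappa<1+\sigma$, the right side of \eqref{E:Pd} with $m=n$ is $\lesssim\lambda^{1-\sigma-a}$. Lemma \ref{L:smooth}, with $c_2=\|\Pi_\lambda(\psi'u)\|\lesssim\lambda^{-a}$, gives
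\begin{equation}\label{E:gB}
\|g_\lambda\|_B\lesssim\ell_\lambda\lambda^{-\sigma-a}.
\end{equation}
Hence $\|U\|_{\cX^a}\lesssim1$. Next, by ellipticity,
$$\|\Lambda^{1-\sigma}h_\lambda\|\lesssim\|(\lambda+\Lambda)^{-1-\sigma}(n_{<\lambda}\tilde U+n_{>\lambda}U+i\psi'u)\|.$$
By \eqref{E:prod} and \eqref{E:alg} with exponent $1-\sigma$, the first term is
$$\lesssim\lambda^{-2\sigma}(\ell_\lambda\lambda^{-\sigma-a}+\tilde y_\lambda)\lesssim\lambda^{-a}+\lambda^{-4\sigma}.$$
By \eqref{E:Pa} and \eqref{E:tail}, the second is $\lesssim\lambda^{-4\sigma}+\lambda^{-1-\sigma}$. The third is $\lesssim\lambda^{-1-\sigma}$. This proves \eqref{E:y} with exponent $a$.

\medskip\noindent\textbf{Step 2}. We show that, for $|t|\le1$,
\begin{equation}\label{E:energy}
\|g_\lambda(t)\|_{L_x^2}\le\|g_\lambda(0)\|_{L_x^2}+C\lambda^{-a-\delta}.
\end{equation}
Let $f=\one_{[0,t]}g_\lambda$. The increment of $\|g_\lambda\|_{L_x^2}^2$ is $\pm2\Im\la Q_\lambda LU,f\ra$. The term $i\psi'u$ contributes $O(\lambda^{-\infty})$, since $\psi'=0$ on $[-2,2]$. Write
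$$Q_\lambda(nU)=n_{<\lambda}g_\lambda+n_{<\lambda}h_\lambda+[Q_\lambda,n_{<\lambda}]\tilde U+Q_\lambda(n_{>\lambda}U).$$
The first term contributes nothing, because $n_{<\lambda}$ is real. The second contributes $\lesssim\tilde y_\lambda\|f\|_B$, by \eqref{E:prod}. The fourth contributes $\lesssim\lambda^{\sigma-\kappa}\|f\|_B$, by \eqref{E:Pc} applied to $Q_\lambda f$.

If $k_\lambda$ is the kernel of $Q_\lambda$, the third term equals
$$\int k_\lambda(\theta)\big(n_{<\lambda}(t-\theta)-n_{<\lambda}(t)\big)\tilde U(t-\theta)\,d\theta.$$
The difference in parentheses is $O(1)$ in $A^{\sigma-1}$ and $O(|\theta|)$ in $A^{\sigma-2}$, and $\int|\theta k_\lambda|\lesssim\lambda^{-2}$. Use \eqref{E:prod} with the first bound for the pieces $h_\mu$ of $\tilde U$, and with the second for the pieces $g_\mu$. The contribution is $\lesssim(\tilde y_\lambda+\lambda^{-\sigma}\tilde e_\lambda)\|f\|_B$.

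By Step 1, the increment is therefore $\lesssim\ell_\lambda\lambda^{-\sigma-a}(\lambda^{-a}+\lambda^{\sigma-\kappa})$. This gives \eqref{E:energy}.

\medskip\noindent\textbf{Step 3}. We compare temporal and spatial frequency, by showing that
\begin{equation}\label{E:compare}
\|g_\lambda-q_\lambda(D_x^2)U\|_{L_t^\infty L_x^2}\lesssim\lambda^{-a-\delta}.
\end{equation}
The difference is $\mathcal R\Pi_\lambda LU$, where $\mathcal R$ has symbol $-(q_\lambda(\tau)-q_\lambda(-\xi^2))/(\tau+\xi^2)$. For each $\xi$, the kernel of $\mathcal R$ in time is bounded by $\int_{|\theta|\ge|t|}|k_\lambda|\,d\theta$. For $|\xi|\le8\lambda$ the symbol is $O((\lambda^2+|\tau|)^{-1})$. Hence
$$\|\mathcal R\Pi_\lambda F\|_{L_t^\infty L_x^2}\lesssim\min\big(\lambda^{-2}\|\Pi_\lambda F\|_{L_t^\infty L_x^2},\ \lambda^{-1}\|\Pi_\lambda F\|\big).$$
Here $\lambda^{-1}$ improves to $\mu^{-1}$ if $F$ has temporal frequencies $\gtrsim\mu^2$.

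The term $i\psi'u$ contributes $\lambda^{-2}$. If $a\ge1-\sigma$, then $nU$ is bounded in $L_t^\infty H_x^{\sigma-1}$ by \eqref{E:alg}. It contributes $\lambda^{-1-\sigma}$, which suffices.

If $a<1-\sigma$, then
$$a\le\tfrac12(k+1-\sigma)<\tfrac12+2\sigma,$$
because $k<5\sigma$. In this case we split $U$ as in \eqref{E:split}.
\begin{itemize}
\item By Bernstein's inequality, $\|\Pi_\lambda(nP_{\le C\lambda}U)\|_{L_t^\infty L_x^2}\lesssim\ell_\lambda\lambda^{1-\sigma+(1/2-a)_+}$. This contributes $\ell_\lambda(\lambda^{-1-\sigma}+\lambda^{-1/2-\sigma-a})$.
\item By \eqref{E:prod} and Bernstein's inequality, $\|\Pi_\lambda(nP_{>C\lambda}h)\|\lesssim\lambda^{1/2-2\sigma}$. This contributes $\lambda^{-1/2-2\sigma}$.
\item In $\Pi_\lambda(nP_{>C\lambda}g_\mu)$ only $P_{\le16\mu}n$ matters. The part with $n_{<\mu}$ has temporal frequency $\sim\mu^2$ and $L^2$ norm $\lesssim\mu^{1-\sigma}\|g_\mu\|_B$. The part with $n_{>\mu}$ has $L^2$ norm $\lesssim\mu^{-\sigma}\|g_\mu\|_B$. By \eqref{E:gB}, the sum over $\mu$ contributes $\ell_\lambda\lambda^{-2\sigma-a}$.
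\end{itemize}
This proves \eqref{E:compare}.

\medskip\noindent\textbf{Step 4}. Steps 2 and 3 give, for $|t|\le1$,
$$\|q_\lambda(D_x^2)u(t)\|_{L^2}\le\|q_\lambda(D_x^2)u_0\|_{L^2}+C\lambda^{-a-\delta}\|u_0\|_{H^a}.$$
For $|t|\ge1$ the evolution is free. Taking weighted square sums gives \eqref{E:ind} for all exponents in $[a,a+\delta/2]$. After finitely many repetitions we reach $k$.
\end{proof}

\section{The local theory}\label{S:local}

In this section we prove Theorem \ref{T:lwp}. Choose $\sigma$ and $\kappa$ with
\begin{equation}\label{E:param}
\begin{gathered}
0<s+1-\sigma<k_*:=\min(k,\tfrac12),\\
\max(k,\sigma)<\kappa<\min(5\sigma,\ 1+\sigma,\ \tfrac12+\sigma+k).
\end{gathered}
\end{equation}
In case (b) we also require $k+\sigma>\frac12$. All this is possible if $\sigma$ is close enough to $s+1$. The definition of $\cX^k$ and Bernstein's inequality give
\begin{equation}\label{E:UB}
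\|P_NU\|_B\lesssim\ell_NN^{-\sigma-k_*}\|U\|_{\cX^k},\qquad\sum_N\|P_NU\|_B\lesssim\|U\|_{\cX^0}.
\end{equation}

Let $\|m\|_{X^\pm_{r,b}}=\|\la\xi\ra^r\la\tau\pm\xi\ra^b\hat m\|$. We use three standard facts; see \cite[Lemma 2.1]{GTV97} and \cite[\S2.6]{T06}.
\begin{itemize}
\item If $b>\frac12$, then $\|P_Km\|_A\lesssim K^{-r}\|m\|_{X^\pm_{r,b}}$.
\item If $|b|<\frac12$, sharp cutoffs to time intervals are uniformly bounded on $X^\pm_{r,b}$.
\item If $0<b<\frac12$, there are $\beta>\frac12$ and $\theta>0$ such that, for $T\le1$, the solution of $(\partial_t\pm\partial_x)m=\one_{[0,T]}F$, $m(0)=0$, obeys
\begin{equation}\label{E:duhamel}
\|\chi(t)m\|_{X^\pm_{r,\beta}}\lesssim_\chi T^\theta\|F\|_{X^\pm_{r,-b}}\qquad\text{for }\chi\in C_c^\infty.
\end{equation}
\end{itemize}

\begin{lemma}[Trilinear estimate]\label{L:tri}
Let $k+\sigma>\frac12$. There is $b\in(0,\frac12)$ such that, for $(r,a)=(\frac12,0)$ and for $(r,a)=(1-\sigma,k)$,
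$$|\la mU,V\ra|\lesssim\|m\|_{X^\pm_{-r,b}}\|U\|_{\cX^k}\|V\|_{\cX^a}.$$
\end{lemma}

\begin{proof}
In both cases $r<1$ and $r<\sigma+k_*+a$. Normalize $U$ and $V$, and decompose them in spatial frequency. Let $I_N(m)$ collect the terms in which the larger frequency is $N$. Only $P_{\lesssim N}m$ enters, and Bernstein's inequality gives $|I_N(m)|\lesssim N^2\|m\|_{X^\pm_{-r,0}}$. We claim that
$$|I_N(m)|\lesssim N^{-\delta}\|m\|_{X^\pm_{-r,b_1}}$$
for every $b_1>\frac12$, with $\delta>0$ independent of $b_1$. Interpolating the two bounds, with $b_1$ close to $\frac12$, then proves the lemma.

Let $m$ have norm one in $X^\pm_{-r,b_1}$, so that $\|P_{\lesssim N}m\|_A\lesssim N^r$. If the two frequencies are comparable, \eqref{E:UB} gives the bound $\ell_NN^{r-\sigma-k_*-a}$.

Otherwise, call the factors $P_NF$ and $G'=P_{\ll N}G$, where $F\in\cX^{a_1}$, $G\in\cX^{a_2}$, and $\{a_1,a_2\}=\{k,a\}$. The $h$-part of $P_NF$ contributes $\lesssim N^rN^{-1-\sigma}\|G'\|_B$. The rest, $F'$, has temporal frequencies $\gtrsim N^2$, and $\|F'\|_B\lesssim1$.

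Take $c$ small, and let $\ll N$ mean much smaller than $cN$. Then $Q_{>cN}G'$ comes from the $h$-part of $G$, so it has $L^2$ norm $\lesssim N^{-1-\sigma}$. It contributes $N^{r-1-\sigma}$ as well.

The pairing of $F'$ with $Q_{\le cN}G'$ sees only the part of $P_{\lesssim N}m$ with $|\tau|\gtrsim N^2$. That part has $L^2$ norm $\lesssim N^{r-1}$. Placing $Q_{\le cN}G'$ in $L^\infty_{x,t}$ gives
$$\ell_NN^{r-1+(1/2-a_2)_+-a_1}\lesssim\ell_N(N^{r-1}+N^{r-1/2-k-a}).$$
All the exponents obtained are negative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:lwp}]
Take smooth data of norm at most $R$, and let $T\le\frac12$. Implicit constants may depend on $R$. Let $w$ be the free wave with data $(n_0,n_1)$, and let $m=m_++m_-$, where
\begin{equation}\label{E:m}
(\partial_t\pm\partial_x)m_\pm=\mp\tfrac12\one_{[0,T]}\partial_x|u|^2,\qquad m_\pm(0)=0.
\end{equation}
Then $\partial_tm=\partial_x(m_--m_+)$ and $\square m=\one_{[0,T]}\partial_x^2|u|^2$.

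Fix a real $\chi\in C_c^\infty(-1,1)$ equal to $1$ on $[-\frac12,\frac12]$. The potential $n^T=\chi(t)(w+m)$ equals $n$ on $[0,T]$. Redefine $u$ outside $[0,T]$ by solving $Lu=n^Tu$, and put $U=\psi u$.

By d'Alembert's formula, $\chi w$ is a sum of an element of $X^+_{s,1}$ and an element of $X^-_{s,1}$. Their norms, and also $[\chi w]_\kappa$, are $\lesssim\|n_0\|_{H^s}+\|n_1\|_{H^{s-1}}$. The low frequencies of $n_1$ are harmless because of the cutoff $\chi$.

\medskip\noindent\textbf{Step 1}. We prove (a). Suppose that $[\chi m]_\kappa\le1$. Then $\|U\|_{\cX^k}\lesssim\|u_0\|_{H^k}$ by Proposition \ref{P:linear}. Integrate \eqref{E:m} along characteristics, and use Cauchy-Schwarz in time and \eqref{E:UB}:
$$\|P_Km_\pm\|_A\lesssim KT^{1/2}\sum_{N\gtrsim K}\|P_NU\|_B\|U\|_{L_t^\infty L_x^2}\lesssim T^{1/2}\ell_KK^{1-\sigma-k_*}\|u_0\|_{H^k}^2.$$
By \eqref{E:param}, both $[\chi m]$ and $\|m_\pm\|_{L_t^\infty H_x^s}$ are therefore $\lesssim T^{1/2}\|u_0\|_{H^k}^2$.

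Since $1+\sigma-\kappa>\max(0,\frac12-k)$, the Sobolev product law gives
$$\|P_{\le\lambda}|u|^2\|_{L_x^2}\lesssim\lambda^{1+\sigma-\kappa}\|u\|_{H^k}^2.$$
As $\square(\chi m)=\one_{[0,T]}\partial_x^2|u|^2+2\chi'\partial_tm+\chi''m$, we obtain
\begin{equation}\label{E:mk}
[\chi m]_\kappa\lesssim T^{1/2}\|u_0\|_{H^k}^2.
\end{equation}
The left side is continuous in $T$ and vanishes at $T=0$, because the solution is smooth. So our supposition holds for all $T\le T(R)$, and (a) follows.

From now on $k+\sigma>\frac12$. For later use, note that \eqref{E:duhamel} and the dual form of Lemma \ref{L:tri} give
\begin{equation}\label{E:msmooth}
\|\chi m_\pm\|_{X^\pm_{-\sigma,\beta}}\lesssim\|u_0\|_{H^k}^2.
\end{equation}

\medskip\noindent\textbf{Step 2}. We estimate differences. Take two such solutions, the second marked by primes, whose data are at distance $d\le1$ in $\cH^{k,s}$. Let $D=\|U-U'\|_{\cX^0}$. Write $|U|^2-|U'|^2=(U-U')\overline U+U'\overline{(U-U')}$. Lemma \ref{L:tri} with $(r,a)=(\frac12,0)$ and \eqref{E:duhamel} give
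\begin{equation}\label{E:dm}
\sum_\pm\|\chi(m_\pm-m_\pm')\|_{X^\pm_{-1/2,\beta}}+[\chi(m-m')]\lesssim T^\theta D.
\end{equation}
For the second term we used $\sigma<\frac12$, and also applied \eqref{E:duhamel} with the cutoff $\partial_t\chi$.

The difference $v=u-u'$ solves
$$Lv=n^Tv+\chi(w-w')u'+\chi(m-m')u'.$$
The term $n^Tv$ drops out of the $L^2$ identity. To the next term apply Lemma \ref{L:tri} with $(r,a)=(1-\sigma,k)$, using that $U'$ and $U-U'$ are bounded in $\cX^k$. To the last apply it with $(r,a)=(\frac12,0)$. This gives
$$\|v\|_{L_t^\infty L_x^2}^2\lesssim d+T^\theta D^2.$$
By Lemma \ref{L:base} and \eqref{E:dm}, $D\lesssim\|v\|_{L_t^\infty L_x^2}+d+T^\theta D$. After decreasing $T(R)$, we conclude that $D\lesssim d^{1/2}$.

\medskip\noindent\textbf{Step 3}. We pass to the limit. Let a sequence of smooth data in the $R$-ball be Cauchy in $\cH^{k,s}$. By \eqref{E:dm} and $s\le-\frac12$, the pairs $(n,\partial_tn)$ are Cauchy in $C([0,T];H^s\times H^{s-1})$. The functions $u$ are Cauchy in $C([0,T];L^2)$.

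Choose $k'\in(k,\kappa)$. Apply Proposition \ref{P:linear}, for the potential $n^T$, to the datum $P_{>N}u_0$ in $H^k$ and to the datum $P_{\le N}u_0$ in $H^{k'}$. We obtain
$$\|P_{>K}u\|_{L_t^\infty H_x^k}\lesssim\|P_{>N}u_0\|_{H^k}+(N/K)^{k'-k}.$$
So the high frequencies are uniformly small along the sequence, and $u$ is Cauchy in $C([0,T];H^k)$. This proves (b).
\end{proof}

By \eqref{E:Pa2} and Step 2, the products $n^TU$ also converge, in $\Lambda^{1-\sigma}L^2$. With $nu$ understood as this limit, the rough solutions satisfy 1D ZS in the sense of distributions.

\section{Schr\"odinger norm-inflation for $s<\frac k5-1$}\label{S:five}

We now prove Theorem \ref{T:inflation}(a). Choose $\alpha$ and $\gamma$ with
$$\max(\tfrac1{12},s+1)<\alpha<\tfrac k5,\qquad0<\gamma<k-5\alpha.$$
Then choose $\sigma<\alpha$ and $k_1<5\sigma$, so close to $\alpha$ and $5\alpha$ that
$$k_1+\sigma>\tfrac12,\qquad5\alpha-k_1<2\gamma.$$
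Since $\alpha<\frac14$, the results of \S\ref{S:local} apply with this $\sigma$ to the pair $(k_1,s_1)$, where $s_1<\alpha-1$ is slightly larger than $\sigma-1$. Fix a small $T>0$. All limits below are taken as $\lambda\to\infty$.

We work partly in the frame $y=x-t$. The Galilean transformation
$$\cG z(x,t)=e^{i(x/2-t/4)}z(x-t,t)$$
commutes with $L$.

\medskip\noindent\textbf{Step 1}. We construct the mirror. Let $\rho=\lambda^{2\alpha}$, $\vartheta(y)=-4y/\rho^2$, and
$$\Phi(y)=\rho^{-1/2}e^{-y^2/\rho^2}\Big(1+\frac{\vartheta}{4\lambda}\sin2\lambda y\Big)\cos\lambda y.$$
Then $\|\Phi\|_{L^2}\sim1$ and $|\Phi|\lesssim\lambda^{-\alpha}$. Up to $O(\lambda^{-\infty})$, the frequencies of $\Phi$ lie within distance $1$ of $\pm\lambda$ and $\pm3\lambda$.

For $|y|\le2\rho\log\lambda$ we can write $\Phi=e^\Psi\cos\lambda y$, where
$$\Psi'=\frac{\vartheta\cos^2\lambda y+(8\lambda)^{-1}(2\vartheta'+\vartheta^2)\sin2\lambda y}{1+(4\lambda)^{-1}\vartheta\sin2\lambda y}.$$
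The numerator is divisible by $\cos\lambda y$. Hence
$$V_0:=\Psi''+(\Psi')^2-2\lambda\Psi'\tan\lambda y=-2\lambda\vartheta\sin2\lambda y+O(\rho^{-2}\log^2\lambda)$$
is smooth, and $\Phi''+\lambda^2\Phi=V_0\Phi$ on this interval. Put $V=\varphi(y/(\rho\log\lambda))V_0$. For $r<\alpha-1$,
$$\|V\|_{H^r}\lesssim(\lambda^{1+r}\rho^{-1/2}+\rho^{-3/2})\log^3\lambda\to0.$$
By the Gaussian decay, $z=e^{-i\lambda^2t}\Phi(y)$ satisfies $(L-V)z=O(\lambda^{-\infty})$ in $L_y^2$.

\medskip\noindent\textbf{Step 2}. We choose the data and a test function. Fix $\omega\in C_c^\infty$ with $\omega\ge0$ and $\omega\ne0$. Let $\eta=\lambda^2/2$, $\epsilon=\lambda^{-\gamma}$, and
$$G(y,t)=\eta^{1-\alpha}\big[\omega(y)\cos((\eta-\lambda)y)+\omega(y+2t)\cos(\eta(y+2t))\big].$$
Then $w(x,t)=V(x-t)+G(x-t,t)$ is a free wave. Take its Cauchy data as $(n_0,n_1)$, and let $u_0=\epsilon e^{ix/2}\omega$. These data are smooth, and they tend to $0$ in both $\cH^{k,s}$ and $\cH^{k_1,s_1}$. In the notation of \S\ref{S:local}, we have $n=w+m$ on $[0,T]$ and $\|U\|_{\cX^{k_1}}\lesssim\epsilon$.

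Let $Z=Z_0-Z_1$, where $Z_0=\cG z$ and $Z_1=\cG(\eta^{-2}Gz)$. Direct computation gives
\begin{gather*}
(L-w)Z=\cG(\eta^{-2}G^2z-E)+O(\lambda^{-\infty}),\\
E=\eta^{-2}\big[(i\partial_tG+\partial_y^2G+\eta^2G)z+2\partial_yG\,\partial_yz\big].
\end{gather*}
Take $\zeta\in C_c^\infty(0,T)$ with $\zeta\ge0$ and $\zeta\ne0$. Pairing $(L-n)u=0$ with $\zeta Z$ yields
\begin{equation}\label{E:pair}
-\la u,i\zeta'Z\ra=\mathrm{I}-\mathrm{II}-\mathrm{III}+O(\lambda^{-\infty}),
\end{equation}
where
$$\mathrm{I}=\la u,\zeta\cG(\eta^{-2}G^2z)\ra,\qquad\mathrm{II}=\la U,\zeta\cG E\ra,\qquad\mathrm{III}=\la\chi mU,\zeta Z\ra.$$

\medskip\noindent\textbf{Step 3}. We show that $|\mathrm{I}|\gtrsim\epsilon\lambda^{-5\alpha}$. The functions $\lambda^{5\alpha}\zeta\eta^{-2}G^2z$ are uniformly bounded and supported in a fixed compact set. On that set $\lambda^\alpha z=e^{-i\lambda^2t}\cos\lambda y+o(1)$.

The cross term of $G^2$ contains $\eta^{2-2\alpha}\omega(y)\omega(y+2t)\cos(\lambda y+\lambda^2t)$. Its product with $e^{-i\lambda^2t}\cos\lambda y$ is the only source of a nonoscillating term. Therefore
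$$\lambda^{5\alpha}\zeta\eta^{-2}G^2z\rightharpoonup2^{2\alpha-2}\zeta(t)\omega(y)\omega(y+2t)\qquad\text{weakly in }L^2(\R^2).$$

Next let $v=\cG(e^{it\partial_y^2}\omega)$ be the free solution with data $u_0/\epsilon$. For $t\in[0,T]$, the $L_x^2$ inner product of $u(t)/\epsilon$ and $v(t)$ differs from $\|\omega\|_{L^2}^2$ by at most
$$|\la\one_{[0,t]}n^TU/\epsilon,\psi v\ra|.$$
By \eqref{E:msmooth}, $n^T\to0$ in $X^+_{\sigma-1,b}+X^-_{\sigma-1,b}$. So this quantity tends to $0$ uniformly in $t$, by Lemma \ref{L:tri}. The two functions have the same $L_x^2$ norm, and hence $u/\epsilon\to v$ in $C([0,T];L^2)$. It follows that
$$\epsilon^{-1}\lambda^{5\alpha}\,\mathrm{I}\to2^{2\alpha-2}\int\zeta(t)\int\omega(y)\omega(y+2t)\,e^{it\partial_y^2}\omega\,dy\,dt.$$
The inner integral tends to $\int\omega^3>0$ as $t\to0$. So the limit is nonzero if $T$ is small.

\medskip\noindent\textbf{Step 4}. We show that $\mathrm{II}$ and $\mathrm{III}$ are $o(\epsilon\lambda^{-5\alpha})$. The functions $\zeta\cG E$ and $\zeta Z_1$ are supported in a fixed compact set. Up to $O(\lambda^{-\infty})$ in every Sobolev norm, they have Fourier support in $|\xi|\sim\eta$, $|\tau|\lesssim\eta$. In that region $U$ coincides with $h$. Since $|E|\lesssim\eta^{-\alpha}\lambda^{1-\alpha}=O(\lambda^{1-3\alpha})$,
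$$|\mathrm{II}|\lesssim\epsilon\lambda^{1-3\alpha}\eta^{-1-\sigma}\sim\epsilon\lambda^{-1-3\alpha-2\sigma}=o(\epsilon\lambda^{-5\alpha}).$$

By \eqref{E:mk} and \eqref{E:msmooth},
$$[\chi m]_\kappa\lesssim\epsilon^2,\qquad\|P_{\le32\lambda}(\chi m)\|_A\lesssim\epsilon^2\lambda^\sigma.$$
We have
$$\|\Lambda^{1-\sigma}(\zeta Z_1)\|\lesssim\eta^{-\sigma-\alpha}\lambda^{-\alpha}\lesssim\lambda^{-k_1}.$$
So $Z_1$ contributes $O(\epsilon^3\lambda^{-k_1})$ to $\mathrm{III}$, by \eqref{E:Pa2}.

Up to $O(\lambda^{-\infty})$ in every Sobolev norm, $\zeta Z_0$ is $\lambda$-admissible, and $\|\zeta Z_0\|_B\lesssim\lambda^{-\alpha}$. By \eqref{E:Pd}, \eqref{E:lin} and \eqref{E:y}, it contributes
$$\lesssim\epsilon^3\lambda^{-\alpha}(\lambda^{\sigma-k_1}+\lambda^{\sigma-\kappa})\lesssim\epsilon^3\lambda^{-k_1}.$$
Since $2\gamma>5\alpha-k_1$, we conclude that $\mathrm{III}=o(\epsilon\lambda^{-5\alpha})$.

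\medskip\noindent\textbf{Step 5}. The frequency localization of $\Phi$ and the bound $\|Z_1(t)\|_{L^2}\lesssim\lambda^{-2}$ give $\|Z(t)\|_{H^{-k}}\lesssim\lambda^{-k}$. Hence \eqref{E:pair} and Steps 3--4 imply
$$\sup_{0<t<T}\|u(t)\|_{H^k}\gtrsim\lambda^{k-5\alpha-\gamma}\to\infty.$$
As $T$ can be arbitrarily small, this is norm inflation. \qed

\section{Discontinuity and norm-inflation for $s<-1$}\label{S:minusone}

Below $H^{-1}$, arbitrarily small wave data can imprint a prescribed phase on $u$ in an arbitrarily short time.

\begin{proposition}\label{P:phase}
Let $s<-1$, and let $f,\omega\in C_c^\infty$ with $\omega$ real. There are real $p_M\in C_c^\infty$, with $p_M\to0$ in $H^s$ as $M\to\infty$, such that the solutions with data $(f,p_M,-p_M')$ satisfy
$$u(1/M)\to e^{i\omega^2}f\quad\text{in }L^2.$$
\end{proposition}

\begin{proof}
Constants may depend on $f$ and $\omega$. For $\eta\ge M$, put
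$$W=(2M)^{1/2}\eta^{-1}\omega\sin\eta x,\qquad p=W''+(W')^2-M\omega^2.$$
Then $(W')^2-M\omega^2=M\omega^2\cos2\eta x+O(M/\eta)$, so
$$\|p\|_{H^s}\lesssim M^{1/2}\eta^{1+s}+M/\eta.$$
Choose $\eta=\eta(M)$ so large that this tends to $0$. Note that $\|W\|_{L^\infty}\to0$ and $\|W'\|_{L^\infty}\lesssim M^{1/2}$. On $[0,1/M]$ we have $n=p(x-t)+m$, with $m=m_++m_-$ as in \eqref{E:m}.

\medskip\noindent\textbf{Step 1}. We bound $m$. The quantity
$$\mathcal E=\int\big(|\partial_xu|^2+n|u|^2-\Im(\bar u\,\partial_xu)+2m_-^2\big)\,dx$$
is conserved. Indeed, the first three terms together have time derivative
$$\int(\partial_tn+\partial_xn)|u|^2\,dx=2\int\partial_xm_-\,|u|^2\,dx,$$
and the last term has the opposite derivative.

Let $Y=\sup_{[0,1/M]}\|u\|_{H^1}$. By \eqref{E:m} and conservation of mass,
$$\|m\|_{L_x^2}\lesssim M^{-1}Y^{3/2},\qquad\Big|\int m|u|^2\,dx\Big|\lesssim M^{-1}Y^2.$$
Integrating the term $W''$ by parts gives
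$$\Big|\int p(x-t)|u|^2\,dx\Big|\lesssim M^{1/2}Y+M.$$
Also $\mathcal E(0)\lesssim M$. Hence $Y^2\lesssim M+M^{1/2}Y+M^{-1}Y^2$. For large $M$ it follows that $Y\lesssim M^{1/2}$ and $\|m\|_{L_x^2}\lesssim1$.

\medskip\noindent\textbf{Step 2}. Let $z=e^{iMt\omega^2}f$ and $Z=e^{W(x-t)}z$. With $W$ evaluated at $x-t$,
\begin{multline*}
(L-n)Z=e^W\big[\partial_x^2z+2W'\partial_xz-iW'z\\+M(\omega^2(x-t)-\omega^2(x))z-mz\big].
\end{multline*}
For $0\le t\le1/M$ this is $O(M^{1/2})$ in $L_x^2$. Since $n$ is real,
$$\|(u-Z)(1/M)\|_{L^2}\lesssim\|W\|_{L^\infty}+M^{-1/2}\to0.$$
Finally, $Z(1/M)\to e^{i\omega^2}f$ in $L^2$.
\end{proof}

We now finish the proof of Theorem \ref{T:inflation}. Given $f$ and $N$, choose $C$ with $x+C>0$ on the support of $f$, and choose $\omega$ with $\omega^2=N(x+C)$ there. The limit in Proposition \ref{P:phase} is then $e^{iN(x+C)}f$. The solution with data $(f,0,0)$, evaluated at time $1/M$, tends instead to $f$. If $f\ne0$ the two limits differ, which proves the discontinuity statement.

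For (b), fix $0\ne f_0\in C_c^\infty$ and let $f$ depend on $N$. If $k>0$, take $f=N^{-k/2}f_0$. If $k<0$, take $f=N^{-k/2}e^{-iNx}f_0$. In both cases
$$\|f\|_{H^k}\sim N^{-|k|/2},\qquad\|e^{iNx}f\|_{H^k}\sim N^{|k|/2}.$$
The $H^k$ norm is lower semicontinuous under $L^2$ convergence. Taking first $N$ and then $M$ large gives norm inflation. \qed

\section{The flow map is not uniformly continuous}\label{S:uniform}

It remains to prove Theorem \ref{T:uniform}. If $k\le-1$, then $s<-1$ and Theorem \ref{T:inflation} applies. So assume $k>-1$.

We recall \cite[Lemmas 2.1, 2.3, 3.1]{CHT08}, with all four modulation indices equal to $\frac13$. For $T\le1$, measure the Schr\"odinger component by $T^{-1/6}\|\la\tau+\xi^2\ra^{1/3}\hat u\|$, and the two wave components by $T^{-1/6}\|n_\pm\|_{X^\pm_{-1/2,1/3}}$. The cited lemmas give the following, after a cutoff to $|t|\lesssim T$.
\begin{itemize}
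\item The free evolutions are bounded by the $L^2$ and $H^{-1/2}$ norms of their data.
\item Each quadratic Duhamel term is bounded by $CT^{1/2}$ times the product of the norms of its arguments.
\item The Schr\"odinger Duhamel term obeys the same bound in $C([0,T];L^2)$.
\end{itemize}
Consider data $(u_0,p,-p')$ with $T^{1/2}(\|u_0\|_{L^2}+\|p\|_{H^{-1/2}})\lesssim\delta$, where $\delta$ is small. The contraction principle and one substitution into Duhamel's formula give
\begin{equation}\label{E:picard}
\begin{gathered}
\|u(T)-e^{iT\partial_x^2}u_0+iJ\|_{L^2}\lesssim\delta^2\|u_0\|_{L^2},\\
J=\int_0^Te^{i(T-t)\partial_x^2}\big(p(\cdot-t)\,e^{it\partial_x^2}u_0\big)\,dt.
\end{gathered}
\end{equation}

Let $\omega(x)=e^{-x^2}$. For large $N$, put
$$\mu=N^{-k},\qquad T=\delta^2\big((1+\mu)\log N\big)^{-2},\qquad\rho=NT,$$
and take
$$u_0=\mu\rho^{-1/2}\omega(x/\rho)e^{i(N+1/2)x},\qquad p=\delta T^{-1}\omega(x/\rho)\cos2Nx.$$
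Since $k>-1$, the product $N\rho=N^2T$ grows at least like a positive power of $N$. Therefore $\|u_0\|_{H^k}\sim1$ and $\|p\|_{H^r}\sim\delta T^{-1/2}N^{r+1/2}$ for each fixed $r$. So \eqref{E:picard} applies. Moreover $T\to0$, and
$$\|p\|_{H^s}\sim(1+N^{-k})N^{s+1/2}\log N\to0.$$

After conjugation by $\cG$, the potential $p$ is stationary. Since $T/\rho^2\to0$, wave packets of width $\rho$ at frequency $\pm N$ simply translate with velocity $\pm2N$ on $[0,T]$, up to a relative error $o(1)$ in $L^2$. The part of $J$ with frequencies in $|\xi+N|\le N/2$ is thus, up to a factor of modulus one and an error $o(\mu)$ in $L^2$,
$$\tfrac12\delta\mu\rho^{-1/2}\int_0^1\omega(y/\rho+2-2t)\,\omega(y/\rho+2-4t)\,dt,\qquad y=x-T.$$
Its $L^2$ norm is $c\delta\mu$, where $c>0$ is an absolute constant.

Let $\tilde u$ be the solution with data $(u_0,0,0)$, to which \eqref{E:picard} applies with $J=0$. Then
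$$\|(u-\tilde u)(T)\|_{H^k}\gtrsim N^k\mu\,(c\delta-C\delta^2-o(1)).$$
We fix $\delta$ small and let $N\to\infty$. \qed

\end{document}
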